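\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\vspace{4mm}}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\NN{\mathbb N}
\def\bP{{\bf P}}\def\bQ{{\bf Q}}\def\cE{{\cal E}}\def\cM{{\cal M}}
\def\<{\langle}\def\>{\rangle}\def\Var{{\rm Var}}
\def\si{\sigma}\def\om{\omega}\def\de{\delta}\def\ep{\epsilon}
\def\la{\lambda}\def\ka{\kappa}\def\ze{\zeta}

\begin{document}
\title{\large\bf Equivalence and singularity for a superprocess
under a stochastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the law at a fixed time of a superprocess under a smooth
stochastic flow with the law of the superprocess without the flow. For
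$d\le2$ the two laws are equivalent. In these dimensions, therefore, every
almost sure fixed-time property of super-Brownian motion survives the flow.
For $d\ge3$, equivalence with super-Brownian motion fails whenever the common
noise is not constant in space. For the conditional law given the flow, the
threshold is lower: equivalence holds for $d=1$ and already fails for $d=2$.
The proofs use the Poisson chaos expansion over clusters and a Gaussian
integration by parts in the flow.
\end{abstract}

\section{Introduction}

Measure-valued branching populations stirred by a common random velocity
field go back to Wang \cite{W} and to Skoulakis and Adler \cite{SA}. Much of
the later work asks which properties of super-Brownian motion survive the
stirring. We first describe the model.

Let $b:\RR^d\to\RR^d$ and $\si_1,\si_2:\RR^d\to\RR^{d\times d}$. Particles
undergo critical binary branching and move according to
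\[d\xi_i=b(\xi_i)dt+\si_1(\xi_i)dW+\si_2(\xi_i)d\tilde W_i,\]
where $W,\tilde W_1,\tilde W_2,\dots$ are independent Brownian motions. The
high-density limit $X$ takes values in the space $\cM_F$ of finite measures on
$\RR^d$. By \cite{SA}, it is characterized by the following martingale problem
(MP). With $L=b\cdot\nabla+\frac12(\si_1\si_1^T+\si_2\si_2^T):\nabla^2$, the
process $\<X_t,f\>-\<X_0,f\>-\int_0^t\<X_s,Lf\>ds$ is, for each test function
$f$, a continuous martingale with quadratic variation
\begin{equation}\label{qv}
\int_0^t\Big(\<X_s,f^2\>+|\<X_s,\si_1^T\nabla f\>|^2\Big)ds.
\end{equation}
We work under Condition (S): {\em $b,\si_1,\si_2$ belong to $C_b^\infty$, and
$\si_2\si_2^T$ is uniformly positive definite.}

Xiong \cite{X} identified the conditional Laplace functional of $X$ given $W$.
For $d=1$, Lee, Mueller and Xiong \cite{LMX} showed that $X_t$ has a density,
which solves an SPDE and is H\"older continuous in space. For Wang's model the
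SPDE is due to Dawson, Vaillancourt and Wang \cite{DVW}, and joint H\"older
continuity was proved in \cite{LWXZ} and \cite{HLN}. In this line of work each
property of super-Brownian motion is recovered by its own argument. Finer
results, such as the exact Hausdorff measure of the planar support \cite{LGP}
or the dimension of the boundary of the zero set (\cite{MMP}, \cite{HP}), do
not seem to have counterparts in the literature on flows. We show that for
$d\le2$ all such fixed-time results carry over at once, because the laws have
the same null sets, and that the restriction on $d$ is sharp.

Section 2 estimates how the law of a superprocess responds to a change of its
spatial motion. In Section 3 the flow is turned into such a change. Section 4
proves equivalence and Section 5 proves singularity.

To state the result, fix $t>0$ and a nonzero $X_0\in\cM_F$. Let $\bQ$ be the
law of $X_t$, and let $\bQ^W$ be its conditional law given $W$ (the joint
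construction is recalled in Section 3). Let $\bP$ be the law of $X_t$ when
$b$ and $\si_1$ are replaced by $0$. For $\si_2=I$, this is the law of
super-Brownian motion. Let $V_k$ be the $k$th column of $\si_1$, and put
\[S_k=\tfrac12(\nabla V_k+\nabla V_k^T),\qquad
U=\{x:\mbox{ some $S_k(x)$ is not a multiple of $I$}\}.\]
We write $\sim$ for mutual absolute continuity.

\begin{thm}\label{main}
Assume Condition (S).\\
i) If $d=1$, then $\bQ^W\sim\bP$ a.s.\\
ii) If $d\le2$, then $\bQ\sim\bP$.\\
iii) Let $\si_2=I$, and restrict all laws to $\{\om\in\cM_F:\om(U)>0\}$. If
$d\ge2$, then $\bQ^W$ and $\bP$ are a.s.\ mutually singular. If $d\ge3$, then
$\bQ$ and $\bP$ are mutually singular.
\end{thm}

For $d\ge2$, a bounded conformal vector field on $\RR^d$ is constant, so $U$
is empty only when $\si_1$ is constant. Thus, for $\si_2=I$ and any
nonconstant $\si_1$,
\[\bQ\sim\bP\iff d\le2,\qquad\qquad\bQ^W\sim\bP\mbox{ a.s.}\iff d=1.\]
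In the plane, one observation of the population detects the flow with
certainty if $W$ is known, and cannot do so if $W$ is unknown.

\begin{cor}
For $d\le2$, all finite-dimensional distributions of $X$ are equivalent to
those of the process without the flow. Moreover, for fixed $t>0$ the following
hold a.s.\\
i) If $d=1$, the density of $X_t$ is locally H\"older continuous of every
order less than $\frac12$. On $\{X_t\ne0\}$, the boundary of its zero set has
Hausdorff dimension $2-2\la_0$, where $\la_0$ is the constant of \cite{MMP}.\\
ii) If $d=2$ and $\si_2=I$, then $X_t$ is a constant multiple of the Hausdorff
measure on its support with gauge $r^2\log\frac1r\log\log\log\frac1r$. The
constant does not depend on $b$ or $\si_1$.
\end{cor}
Proof: The first claim follows from Theorem \ref{main} ii) and the Markov
property. Statements i) and ii) hold for super-Brownian motion by \cite{P},
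\cite{HP} and \cite{LGP}. For $d=1$, the change of variable
$x\mapsto\int_0^xdz/\si_2(z)$ reduces (MP) to the case $\si_2=1$. \qed

In the same way, the question whether the planar support is totally
disconnected (see \cite{PS}) has the same answer with and without the flow.
Note that Condition (S) asks for more smoothness than \cite{LMX} does, and
that we make no claim about exceptional times.

Girsanov's theorem cannot give Theorem \ref{main}, because the flow changes
the quadratic variation (\ref{qv}). The following heuristic, which is not
used in the proofs, explains the thresholds. Near its observation time, the
flow distorts a cell of side $2^{-n}$ by a relative amount of order $2^{-n}$.
Each occupied cell should then carry Fisher information of order $4^{-n}$. The
number of occupied cells is about $2^n$, $4^n/n$ and $4^n$ for $d=1$, $d=2$
and $d\ge3$. So the information at scale $n$ is $2^{-n}$, $1/n$ and $1$,
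respectively. If $W$ is known, these numbers add. If $W$ is unknown, the sign
of the distortion is random, and their squares add. The main difficulty is to
show that the information is counted by cells. Counting by ancestral lines
gives order $1$ at every scale in every dimension.

The closest earlier result is the theorem of Evans and Perkins \cite{EP},
which compares different initial measures and times for one spatial motion.
Lemma \ref{local} below is a version of it. For SPDEs with additive noise,
equivalence at a fixed time without equivalence on path space is studied in
\cite{MRS} and \cite{CHT}, and singularity in \cite{HKN}. Like \cite{CHT}, we
interpolate between two dynamics. The reference law in those papers is
Gaussian, which is not the case here.

\section{Cluster representation}

This section concerns superprocesses with a time-dependent motion and no flow.
An {\em operator} will mean a second order differential operator $B$ with
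$C_b^\infty$ coefficients and $B1=0$. We write $\|B\|$ for the $C^1$ norm of
its coefficients. A family $A=(A_s)_{0\le s\le1}$ of operators is
{\em admissible} if it is uniformly elliptic and its coefficients are
continuous in $s$ with values in every $C_b^j$. Constants $c,C$ depend only on
$d$, the ellipticity constant and bounds on spatial derivatives. We write
$|\mu|$ for total mass and $\varphi_t$ for the $N(0,tI)$ density.

Let $P_{r,s}$ and $p_{r,s}$ be the transition operators and densities of the
$A$-diffusion. We use the Gaussian bounds (\cite{A}, \cite[Chapter 9]{F})
\begin{equation}\label{gauss}
p_{r,s}(x,y)\ge c\varphi_{c(s-r)}(x-y),\qquad
|\nabla_y^jp_{r,s}(x,y)|\le C(s-r)^{-j/2}\varphi_{C(s-r)}(x-y)
\end{equation}
for $j\le2$. We also use, for $j\le4$,
\begin{equation}\label{bel}
|\nabla^jP_{r,s}f|^2\le C(s-r)^{-j}P_{r,s}(f^2),\qquad
|\nabla^jP_{r,s}f|^2\le CP_{r,s}\sum_{i\le j}|\nabla^if|^2.
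\end{equation}
These follow from the iterated Bismut formula \cite{EL} and from
differentiating the diffusion in its starting point, respectively.

The $A$-superprocess has transition operators $\Pi_{r,T}$ determined by
\begin{equation}\label{ll}
\EE_{r,\mu}e^{-\<X_T,f\>}=e^{-\<\mu,u_r\>},\qquad
-\partial_su_s=A_su_s-\tfrac12u_s^2,\quad u_T=f.
\end{equation}
We recall some facts from \cite{DP} and \cite{P}. There are measures
$\NN^T_{r,x}$ on $\cM_F\setminus\{0\}$, of mass $2/(T-r)$, such that
$u_r(x)=\NN^T_{r,x}(1-e^{-\<\om,f\>})$. Given $X_r=\mu$, the measure $X_T$ is
the sum of the points, called clusters, of a Poisson process with intensity
\[\nu=\int\mu(dx)\NN^T_{r,x}.\]
The mass of a cluster is exponential with mean $(T-r)/2$.

The function $v_q=1-\frac{T-q}2u_q$ solves
$-\partial_qv=A_qv+(v^2-v)/(T-q)$. This gives the {\em reduced tree}
description of a cluster. Fix $r^*\in(r,T)$. Run an $A$-diffusion from
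$(r,x)$ with binary branching at rate $1/(T-q)$, and let $x_1,\dots,x_n$ be
the positions at time $r^*$. The sum of independent clusters with laws
$\frac{T-r^*}2\NN^T_{r^*,x_i}$ then has law $\frac{T-r}2\NN^T_{r,x}$. The
branching times do not depend on the motion, and $n$ exceeds $i$ with
probability $(\frac{r^*-r}{T-r})^i$. Keeping only trees which do not branch
before time $s$, we get
\begin{equation}\label{dom}
\int p_{r,s}(x,y)\NN^T_{s,y}\,dy\le\Big(\frac{T-r}{T-s}\Big)^2\NN^T_{r,x}.
\end{equation}

\begin{lemma}\label{local}
If two admissible families agree on some interval $[r,1]$ with $r<1$, then the
corresponding laws of $X_1$, from any two nonzero initial measures, are
equivalent.
\end{lemma}
Proof: Decompose the tree at its first branching. For some function $c(q)>0$,
\[\NN^1_{r,x}=\int_r^1c(q)\,dq\int p_{r,q}(x,y)\,\NN^1_{q,y}*\NN^1_{q,y}\,dy.\]
As $p_{r,q}>0$, the null sets of this measure do not depend on $x$. Poisson
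processes with equivalent finite intensities are equivalent. So the laws
$\Pi_{r,1}(\mu,\cdot)$, $\mu\ne0$, are all equivalent, and they charge the
zero measure. Since $X_r\ne0$ with positive probability, the Markov property
finishes the proof. \qed

If a quantity $\Gamma$ depends on $A$, and $B$ is an operator, define
$\partial^B_s\Gamma$ by
\[\frac d{d\theta}\Gamma(A+\theta hB)\Big|_{\theta=0}
=\int h(s)\,\partial_s^B\Gamma\,ds\]
for continuous functions $h$ of time.

\begin{lemma}\label{tree}
There is a constant $\de\in(0,\frac18]$ with the following property. Let
$\tau=T-r$ and let $g$ be bounded and measurable. For $j\le4$,
\begin{equation}\label{smooth}
|\nabla_x^j\NN^T_{r,x}g|^2\le C\tau^{-1-j}\,\NN^T_{r,x}(g^2).
\end{equation}
For operators $B,B'$ and $r<s'<s\le r+2\de\tau$,
\begin{equation}\label{twice}
|\partial_{s'}^{B'}\partial_s^B\NN^T_{r,x}g|^2\le C\tau^{-5}\,\NN^T_{r,x}(g^2).
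\end{equation}
\end{lemma}
Proof: Take $r^*=r+3\de\tau$ and condition on the genealogy up to $r^*$, which
has $n$ leaves. Let $\Phi(x_1,\dots,x_n)$ be the expectation of $g$ given the
positions at time $r^*$. The expectation of $\Phi$ is computed backwards in
time. Between branchings we apply the product of the transition operators, and
at a branching we identify two variables. Let $\Phi_q$ be the function
obtained at time $q$, and let $\Psi_q$ be the one obtained in the same way
from $\Phi^2$. Then $\Phi_q^2\le\Psi_q$. By Duhamel's formula, $\partial_s^B$
acts by inserting $\sum_iB_{x_i}$ at time $s$.

The interval $[r^*-\de\tau,r^*]$ contains a subinterval of length $\de\tau/n$
with no branching. On it, use the first bound of (\ref{bel}) in the variables
being differentiated, and Jensen's inequality in the others. At its left
endpoint $q$ we obtain
\[|\partial^\alpha\Phi_q|^2\le M\Psi_q\quad\mbox{for all }|\alpha|\le j,
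\qquad M=C(n/\de\tau)^j.\]
By the second bound of (\ref{bel}), each earlier transition step preserves
this property, with $M$ multiplied by a constant independent of $n$. So does
an identification of two variables. An insertion, which is applied to $\Phi_q$
only, replaces $j$ by $j-2$ and $M$ by $Cn^2M$. There are $O(n)$ steps in all.

Thus, given the genealogy, the square of the derivative in question is at most
$CC_0^n(\de\tau)^{-j}\Psi_r(x)$. Here $C_0$ does not depend on $\de$, and we
take $j=4$ for (\ref{twice}). Choose $\de$ with $3\de C_0\le\frac12$, so that
$\EE C_0^n\le C$. Finally, average over the genealogy, using the
Cauchy--Schwarz inequality together with
$\NN^T_{r,x}g=\frac2\tau\EE\Phi_r(x)$ and
$\EE\Psi_r(x)\le\frac\tau2\NN^T_{r,x}(g^2)$. \qed

Let $\cE$ be the linear span of $1$ and the functions $e^{-\<\cdot,f\>}$ with
$f\in C_b^\infty$ and $\inf f>0$. This is an algebra which generates the Borel
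$\si$-field of $\cM_F$. Hence total variation distances can be computed by
testing against $F\in\cE$ with $|F|\le1$. The operators $\Pi_{r,T}$ preserve
$\cE$. For such $f$, the solution of (\ref{ll}) depends smoothly on $f$ and on
the coefficients. Linearizing (\ref{ll}) gives
\begin{equation}\label{duh}
\partial_s^B\,\EE_{r,\mu}e^{-\<X_T,f\>}
=-\EE_{r,\mu}\Big[\<X_s,Bu_s\>e^{-\<X_T,f\>}\Big].
\end{equation}

For bounded $F$, put $D_\om F=F(\cdot+\om)-F$ and
$F_n(\om_1,\dots,\om_n)=\EE_{r,\mu}D_{\om_1}\cdots D_{\om_n}F(X_T)$. The Fock
space isometry for Poisson processes \cite{LP} states that
\begin{equation}\label{fock}
\Var_{r,\mu}F(X_T)=\sum_{n\ge1}\frac1{n!}\|F_n\|^2_{L^2(\nu^{\otimes n})}.
\end{equation}

We call $(r,T)$ a {\em window} for $s$ if $\de\tau\le s-r\le2\de\tau$, where
$\tau=T-r$. Given a window and a level $\ka>0$, put
$\rho(y)=\int\mu(dx)p_{r,s}(x,y)$ and
\begin{equation}\label{J}
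J(\mu)=\int\rho1_{\{\rho\le2\ka\}}dy
+\frac{\tau\|\nabla\rho\|_2^2+\tau^2\|\nabla^2\rho\|_2^2}\ka
+\Big(\tau+\frac{\tau^{1-d/2}}\ka\Big)|\mu|.
\end{equation}
The next estimate is the key step. For $d\le2$ it replaces the total mass by
$J(\mu)$, which discounts the regions where the population is dense.

\begin{prop}\label{key}
Let $(r,T)$ be a window for $s$, let $F\in\cE$, and write
$\Var=\Var_{r,\mu}F(X_T)$. In every dimension,
\begin{equation}\label{k0}
|\partial_s^B\EE_{r,\mu}F(X_T)|^2\le C\|B\|^2\tau^{-3}|\mu|\,\Var.
\end{equation}
If $d\le2$, then
\begin{equation}\label{k1}
|\partial_s^B\EE_{r,\mu}F(X_T)|^2\le C\|B\|^2\tau^{-3}J(\mu)\,\Var.
\end{equation}
If in addition $(r,T)$ is a window for $s'<s$, with associated functional
$J'$, then
\begin{equation}\label{k2}
|\partial_{s'}^{B'}\partial_s^B\EE_{r,\mu}F(X_T)|^2
\le C\tau^{-6}\big(J(\mu)J'(\mu)+\tau|\mu|\big)\Var.
\end{equation}
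The bound (\ref{k1}) also holds for linear combinations of functions
$\<\cdot,\phi\>e^{-\<\cdot,f\>}$ with $\phi,f\in C_b^\infty$ and $\inf f>0$.
\end{prop}
Proof: We may assume $\|B\|\le1$. The pair $(X_s,X_T)$ is the sum of a Poisson
process with intensity
\[\bar\nu(d\ze,d\om)=\int\mu(dx)\NN^s_{r,x}(d\ze)\,\Pi_{s,T}(\ze,d\om).\]
On $\{\om\ne0\}$ its second marginal is $\nu$. The moment formulas give, for
Borel sets $Q$,
\begin{equation}\label{mom}
\bar\nu[\ze(Q)]=\int_Q\rho,\qquad
\bar\nu[\ze(Q)^2]=\int_r^s\<\mu,P_{r,q}(P_{q,s}1_Q)^2\>dq\le\tau\int_Q\rho.
\end{equation}
Write $Ng(x)=\NN^T_{s,x}g$. By (\ref{dom}),
\begin{equation}\label{dom2}
\int\rho\,N(g^2)\,dx\le2\nu(g^2).
\end{equation}

First take $F=e^{-\<\cdot,f\>}$ and put $g_f=F-1$. Then $u_s=-Ng_f$,
$\log\EE F=\nu(g_f)$ and $F_n=(\EE F)g_f^{\otimes n}$, where
$\EE F=\EE_{r,\mu}F(X_T)$. Let $0\le\chi\le1$ be a function on $\RR^d$. By
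(\ref{duh}) and the Mecke formula,
\begin{equation}\label{split}
\partial_s^B\log\EE F=\bar\nu\big[\<\ze,BNg_f\>(1+g_f(\om))\big]
=\Lambda_0(g_f)+\Lambda_1(g_f)+\Lambda_2(g_f\otimes g_f),
\end{equation}
where
\begin{align*}
\Lambda_0(g)&=\bar\nu\big\<\ze,(1-\chi)BN[g(\om+\cdot)-g(\om)]\big\>,\\
\Lambda_1(g)&=\int\chi\rho\,BNg\,dx,\qquad
\Lambda_2(G)=\bar\nu\big\<\ze,\chi BN[G(\om,\cdot)]\big\>.
\end{align*}
These linear functionals do not depend on $f$. They are defined for all
bounded $g,G$ with $g(0)=0$ and $G(0,\cdot)=0$. We bound their $L^2$ norms.

In $\Lambda_0$, integrate over $\om$ first. The argument of $N$ becomes
$g_\ze(\om')=\EE_{s,\ze}D_{\om'}g(X_T)$. By (\ref{fock}) on $[s,T]$, we have
$\<\ze,N(g_\ze^2)\>\le\EE_{s,\ze}\,g(X_T)^2$. So (\ref{smooth}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{L0}
\Lambda_0(g)^2\le C\tau^{-3}\nu(g^2)\int(1-\chi)\rho.
\end{equation}

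Now let $d\le2$. For $z\in\sqrt\tau\,\mathbb Z^d$ put
$Q_z=z+[-\sqrt\tau,\sqrt\tau]^d$. Take a smooth partition of unity $(\chi_z)$,
with $\chi_z$ supported in $Q_z$ and $|\nabla\chi_z|\le C\tau^{-1/2}$. Call
$z$ good if $\rho\ge\ka$ on $Q_z$. Let $\chi$ be the sum of $\chi_z$ over good
$z$, and let $O$ be the union of the remaining cubes. Both $1-\chi$ and
$\nabla\chi$ vanish off $O$.

Let $o_z$ be the oscillation of $\rho$ on $Q_z$. If $z$ is not good, then at
each $x\in Q_z$ with $\rho(x)>2\ka$ we have $o_z\ge\rho(x)/2>\ka$, and hence
$\rho(x)\le2o_z^2/\ka$. By the Sobolev and Poincar\'e inequalities,
\[\tau^{d/2}o_z^2\le C\int_{Q_z}\big(\tau|\nabla\rho|^2+\tau^2|\nabla^2\rho|^2\big).\]
Summing over $z$ yields $\int_O\rho\le CJ(\mu)$. This controls the right side
of (\ref{L0}).

In $\Lambda_1$, integrate by parts once:
\[|\Lambda_1(g)|\le C\int\big(\chi|\nabla\rho|+|\nabla\chi|\rho+\rho\big)
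|\nabla Ng|\,dx.\]
By (\ref{smooth}) and (\ref{dom2}),
$\int\rho|\nabla Ng|^2\le C\tau^{-2}\nu(g^2)$. Since $\rho\ge\ka$ on the
support of $\chi$,
\[\Lambda_1(g)^2\le C\tau^{-2}\nu(g^2)
\Big(\frac{\|\nabla\rho\|_2^2}\ka+\frac1\tau\int_O\rho+|\mu|\Big)
\le C\tau^{-3}J(\mu)\nu(g^2).\]

For $\Lambda_2$, the Sobolev inequality and (\ref{smooth}) show that for good
$z$,
\[\sup_{Q_z}|BNg|^2\le C\tau^{-3-d/2}\int_{Q_z}N(g^2)
\le\frac{C\tau^{-3-d/2}}\ka\int_{Q_z}\rho N(g^2).\]
Therefore, by (\ref{mom}) and (\ref{dom2}),
\begin{align*}
\Lambda_2(G)^2&\le\sum_z\bar\nu[\ze(Q_z)^2]\cdot
\sum_{z\ {\rm good}}\bar\nu\Big[\sup_{Q_z}|BN[G(\om,\cdot)]|^2\Big]\\
&\le C\tau^{-3}\,\frac{\tau^{1-d/2}|\mu|}\ka\,\nu^{\otimes2}(G^2).
\end{align*}

So $\Lambda_0+\Lambda_1$ and $\Lambda_2$ are represented by kernels
$K_1\in L^2(\nu)$ and $K_2\in L^2(\nu^{\otimes2})$, whose squared norms are at
most $C\tau^{-3}J(\mu)$. Let $K_1',K_2'$ be the kernels for $(s',B')$. From
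(\ref{split}) and $\EE F=e^{\nu(g_f)}$ we get
\begin{align*}
\partial_s^B\EE F&=(K_1,F_1)+(K_2,F_2),\\
\partial_{s'}^{B'}\partial_s^B\EE F&=\sum_{i,j=1}^2(K_i'\otimes K_j,F_{i+j})
+(\partial_{s'}^{B'}\partial_s^B\nu)(F_1).
\end{align*}
Both identities are linear in $F$, so they hold on $\cE$. The first extends to
$\<\cdot,\phi\>e^{-\<\cdot,f\>}$ by differentiation in $f$. Now (\ref{fock})
gives (\ref{k1}), and together with (\ref{twice}) it gives (\ref{k2}). For
(\ref{k0}), take $\chi=0$ and use only (\ref{L0}). \qed

\section{Linearization of the flow}

Here we replace the flow, up to equivalence, by a linear perturbation of the
spatial motion. Rescaling time and mass by $t$ and space by $\sqrt t$, we may
take the observation time to be $1$. From now on $t$ stands for $1-s$. By
Lemma \ref{local} the initial measure does not matter. We start all
$A$-superprocesses from Lebesgue measure $\mu_0$ on $[0,1]^d$, and write
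$\bP^A$ for the law of $X_1$. Fix continuous functions $\vartheta_\eta$ on
$[0,1]$ with $1_{[1-\eta,1]}\le\vartheta_\eta\le1_{[1-2\eta,1]}$.

\begin{lemma}\label{crude}
If $A,A'$ are admissible and $\|A_s-A_s'\|\le Ct^\beta$ with $\beta>\frac12$,
then $\bP^A\sim\bP^{A'}$.
\end{lemma}
Proof: Put $A^\theta=A+\theta\vartheta_\eta(A'-A)$, where $0\le\theta\le1$ and
$\eta\le\frac14$. Let $F\in\cE$ with $|F|\le1$. For each $s$, use a window of
length $t/2$, condition on $X_r$, and apply (\ref{k0}) to $\Pi_{T,1}F$. This
gives
\begin{equation}\label{tv}
\Big|\frac d{d\theta}\bP^{A^\theta}(F)\Big|
\le C\int_0^{2\eta}t^{\beta-3/2}dt.
\end{equation}
So the law at $\theta=1$ tends to $\bP^A$ in total variation as $\eta\to0$. By
Lemma \ref{local}, that law is equivalent to $\bP^{A'}$. Hence
$\bP^A\ll\bP^{A'}$, and we may exchange $A$ and $A'$. \qed

Identify vector fields with first order operators. Put
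$A^0=\frac12\si_2\si_2^T:\nabla^2$ and
$V_0=b-\frac12\sum_k(V_k\cdot\nabla)V_k$, so that
$L=A^0+V_0+\frac12\sum_kV_k^2$. Let $\phi_{r,s}$ be the flow of the
Stratonovich equation
\[d\phi=V_0(\phi)ds+\sum_kV_k(\phi)\circ dW^k.\]
The process $w_t=W_1-W_{1-t}$ is a Brownian motion, and we extend it to all
$t\ge0$. We use the following pathwise facts. Almost surely, for each $j$, the
maps $\phi_{r,s}^{\pm1}-{\rm id}$ are continuous in $(r,s)$ with values in
$C_b^j$, and
\begin{equation}\label{euler}
\Big\|\phi_{s,1}^{\pm1}-{\rm id}\mp\sum_kw_t^kV_k\Big\|_{C_b^j}
\le C_j(W)t^{3/4}.
\end{equation}
These are the uniform derivative bounds for rough flows, and the Euler
estimate applied to the flow and its derivatives \cite[Chapters 10, 11]{FV}.

For a diffeomorphism $\phi$, let
$(\phi_*A^0)f=[A^0(f\circ\phi)]\circ\phi^{-1}$. Given $W$, let $Z$ be the
superprocess of the admissible family $(\phi_{0,s}^{-1})_*A^0$, started from
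$X_0$. Let $X_s$ be the image of $Z_s$ under $\phi_{0,s}$. It\^o's formula for
$\<Z_s,f\circ\phi_{0,s}\>$ gives
\[d\<X_s,f\>=\<X_s,Lf\>ds+\sum_k\<X_s,V_kf\>dW_s^k+dM_s(f),\]
where $M(f)$ is, conditionally on $W$, a martingale with quadratic variation
$\int\<X_s,f^2\>ds$. So $X$ solves (MP). This is the usual coupling of $X$
with $W$, and it defines $\bQ^W$.

Let $B_k=A^0V_k-V_kA^0$, which is an operator in our sense. For continuous
$h:[0,1]\to\RR^d$ put
\[A_s^h=A^0+\sum_kh^k(s)B_k,\qquad\bP^h=\bP^{A^h}.\]
Choose $\ep_0>0$ so that the families with $|h^k|\le2\ep_0$ are admissible
with common constants. Fix a smooth odd function $\gamma$ with
$|\gamma|\le\ep_0$, $0\le\gamma'\le1$, and $\gamma(x)=x$ near $0$. Define
\[h_W^k(s)=\vartheta_{1/4}(s)\,\gamma(w_t^k).\]

\begin{prop}\label{lin}
We have $\bP\sim\bP^0$, and $\bQ^W\sim\bP^{h_W}$ a.s.
\end{prop}
Proof: The first claim is Lemma \ref{local}. Given $W$, the image of $Z_s$
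under $\phi_{0,1}$ is the superprocess of the family $(\phi_{s,1})_*A^0$, and
it equals $X_1$ at time $1$. By (\ref{euler}) and Taylor's formula,
\[\Big\|(\phi_{s,1})_*A^0-A^0-\sum_kw_t^kB_k\Big\|\le C(W)t^{3/4}.\]
Also $h_W(s)=w_t$ for small $t$. Apply Lemmas \ref{local} and \ref{crude}.
\qed

\section{Equivalence for $d\le2$}

We now prove Theorem \ref{main} i) and ii). Both rest on the smallness of the
functional $J$ in (\ref{J}). We state this first and prove it at the end of
the section.

\begin{lemma}\label{small}
Let $X$ be an $A$-superprocess started from $\mu_0$. Let $(r,T)$ be a window
for $s$ with $r\ge\frac14$ and $\tau\le\frac14$.\\
i) If $d=1$ and $\ka=\tau^{1/4}$, then $\EE J(X_r)\le C\tau^{1/8}$.\\
ii) If $d=2$ and $\ka=(\log\frac1\tau)^{2/3}$, then
$\|J(X_r)\|_{L^p}\le C_p(\log\frac1\tau)^{-3/5}$ for all $p<\infty$.
\end{lemma}

\noindent{\em Proof of Theorem \ref{main} i)}: Let $d=1$. In the proof of
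Lemma \ref{crude}, use (\ref{k1}) in place of (\ref{k0}). By Lemma
\ref{small}, the integrand in (\ref{tv}) gains a factor $t^{1/16}$. So that
lemma holds for $\beta>\frac7{16}$. Almost surely $|h_W(s)|\le C(W)t^{9/20}$.
Hence $\bP^{h_W}\sim\bP^0$, and Proposition \ref{lin} applies. Averaging over
$W$ also gives ii) for $d=1$. \qed

\noindent{\em Proof of Theorem \ref{main} ii)}: Let $d=2$. Fix $F\in\cE$ with
$|F|\le1$, and put $\Gamma(h)=\bP^h(F)$. We write $\partial^k_s$ for
$\partial^{B_k}_s$ and $l_t=\log(1/t)$.

{\em Step 1: second derivatives.} Fix $h$ with $|h^k|\le\ep_0$, and consider
the $A^h$-superprocess. Let $Y_q=\Pi_{q,1}F(X_q)$, a martingale bounded by
$1$, and put $\ep(t)^2=\EE Y_{1-t/2}^2-\EE Y_{1-2t}^2$. By Fubini's theorem,
\begin{equation}\label{orth}
\int_0^{1/2}\ep(t)^2\frac{dt}t\le\log4.
\end{equation}
We claim that for $0<t<t'\le\frac12$, $s=1-t$ and $s'=1-t'$,
\begin{equation}\label{hess}
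|\partial^k_{s'}\partial^k_s\Gamma(h)|
\le C(tt')^{-3/2}(l_tl_{t'})^{-2/7}\big(\ep(t)+l_t^{-1}\big),
\end{equation}
with $C$ independent of $F$ and $h$.

We use windows for $s$ with $r=s-2\de\tau$ and $\tau\le t/2$. They lie in
$[1-2t,1-t/2]$ and have $r\ge\frac14$. So ${\cal V}=\Var(Y_T|X_r)$ satisfies
${\cal V}\le1$ and $\EE{\cal V}\le\ep(t)^2$.

If $t'-t\le\de t/2$, the window of length $t/2$ is also a window for $s'$.
Then (\ref{k2}), the Cauchy--Schwarz inequality and Lemma \ref{small} bound
the left side of (\ref{hess}) by $Ct^{-3}l_t^{-3/5}\ep(t)$, which is enough.

Otherwise $t'-t>\de t'/3$. Take a window $(r,T)$ for $s$ of length $\de t/8$
and a window $(r',T')$ for $s'$ of length $\de t'/8$. Then $T'<r$. Put
$H(\mu)=\partial_s^k\EE_{r,\mu}F(X_1)$ and $J=J(X_r)$. By (\ref{k1}),
\begin{align*}
\EE H(X_r)^2\le Ct^{-3}\EE[J{\cal V}]
&\le Ct^{-3}\Big(l_t^{-4/7}\ep(t)^2+\EE\big[J;\,J>l_t^{-4/7}\big]\Big)\\
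&\le Ct^{-3}l_t^{-4/7}\big(\ep(t)^2+l_t^{-2}\big).
\end{align*}
The last step uses $\frac47<\frac35$ and Lemma \ref{small} with $p$ large. The
function $\Pi_{T',r}H$ has the form allowed in the last sentence of
Proposition \ref{key}. Applying (\ref{k1}) to it in the window $(r',T')$, we
get
\[|\partial^k_{s'}\partial^k_s\Gamma(h)|
\le C(t')^{-3/2}\big(\EE J'(X_{r'})\big)^{1/2}\big(\EE H(X_r)^2\big)^{1/2}.\]
This proves (\ref{hess}).

{\em Step 2: averaging over the flow.} Let $\eta<\frac18$. For
$0\le\theta\le1$, let $h_\theta$ be either $\theta\vartheta_\eta h_W$ or
$(1-\theta\vartheta_\eta)h_W$. With $\EE_W$ denoting expectation over $W$,
\[\frac d{d\theta}\EE_W\Gamma(h_\theta)=\pm\sum_k\int\vartheta_\eta(s)\,
\EE_W\big[\gamma(w_t^k)\,\partial_s^k\Gamma(h_\theta)\big]ds.\]
We use Stein's form of Gaussian integration by parts \cite{St}. If $\xi$ is
$N(0,t)$ and $\Phi\in C_b^1$, then
\[\EE[\gamma(\xi)\Phi(\xi)]=t\,\EE[\psi(\xi)\Phi'(\xi)],\qquad
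\psi(x)=\frac1{t\varphi_t(x)}\int_x^\infty\gamma(y)\varphi_t(y)dy.\]
Here $0\le\psi\le1$, because $\gamma$ is odd and $0\le\gamma(y)\le y$ for
$y\ge0$. Apply this with $\xi=w_t^k$, conditionally on the other coordinates
and on the process $t'\mapsto w^k_{t'}-\frac{t\wedge t'}tw_t^k$, which is
independent of $\xi$. By the chain rule and the symmetry of the second
derivative,
\[\Big|\frac d{d\theta}\EE_W\Gamma(h_\theta)\Big|
\le2\sum_k\EE_W\int_0^{2\eta}t\,dt\int_t^{1/2}
|\partial^k_{1-t'}\partial^k_{1-t}\Gamma(h_\theta)|\,dt'.\]
Insert (\ref{hess}) and integrate over $t'$. By the Cauchy--Schwarz inequality
and (\ref{orth}), the right side is at most
\begin{equation}\label{final}
C\,\EE_W\int_0^{2\eta}l_t^{-4/7}\big(\ep(t)+l_t^{-1}\big)\frac{dt}t
\le C\Big(\int_0^{2\eta}l_t^{-8/7}\frac{dt}t\Big)^{1/2}
\le Cl_\eta^{-1/14}.
\end{equation}

{\em Step 3: conclusion.} The bound (\ref{final}) is uniform in $F$. So, as
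$\eta\to0$,
\[\EE_W\bP^{\vartheta_\eta h_W}\to\bP^0,\qquad
\EE_W\bP^{(1-\vartheta_\eta)h_W}\to\EE_W\bP^{h_W}\]
in total variation. Now use Lemma \ref{local} and Proposition \ref{lin}. In
the first limit, the approximating laws are equivalent to $\bQ$ and the limit
is equivalent to $\bP$. Thus $\bP\ll\bQ$. In the second, the approximating
laws are equivalent to $\bP$ and the limit is equivalent to $\bQ$. Thus
$\bQ\ll\bP$. \qed

\noindent{\em Proof of Lemma \ref{small}}: The total mass $|X_q|$ is a Feller
diffusion, so its moments are bounded on $[0,1]$. In terms of the martingale
measure $M$ of $X$,
\[\rho(y)=\<\mu_0,p_{0,s}(\cdot,y)\>+\int_0^r\!\!\int p_{q,s}(x,y)M(dq,dx).\]
By (\ref{gauss}), $\|\nabla^jp_{q,s}(x,\cdot)\|_2^2\le C(s-q)^{-j-d/2}$.
Burkholder's inequality in the Hilbert space $L^2(\RR^d)$ then shows that, for
$j=1,2$, the variable $\tau^j\|\nabla^j\rho\|_2^2$ has $L^p$ norm at most
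$C_p\tau^{1-d/2}$. So the last two terms of (\ref{J}) are $O(\tau^{1/4})$ for
$d=1$ and $O(l_\tau^{-2/3})$ for $d=2$. It remains to treat
\[J_0(\mu)=\int\rho1_{\{\rho\le2\ka\}}dy.\]
If $d=1$, then
$J_0(\mu)\le\sqrt{2\ka}\int\sqrt\rho\le C\sqrt\ka\,\<\mu,1+x^2\>^{1/2}$, and
i) follows.

Let $d=2$ and $l=l_\tau$. Since $J_0(\mu)\le|\mu|$, we may assume that $\tau$
is small. Put $r_0=r-\sqrt\tau$ and $r_1=r-2\sqrt\tau\ge\frac18$. We first
show that
\begin{equation}\label{onecl}
\sup_x\NN^r_{r_1,x}J_0\le Cl^{-2/3}\log l.
\end{equation}
Let $\pi_q(z)=\int p_{0,q}(x,z)dx$. For $q\ge r_1$ we have $c\le\pi_q\le C$
and $|\nabla\pi_q|\le C$. For a function $f_q$ attached to time $q$, write
$[f_q]=\int\pi_qf_q$. The operators $P_{q,q'}$ preserve this integral. Fix $y$
and put $p_q=p_{q,s}(\cdot,y)/\pi_s(y)$, so that $[p_q]=1$.

For $\la\in\{1/\ka,2/\ka\}$, let $u=u^\la$ solve (\ref{ll}) on $[r_1,r]$ with
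$u_r=\la p_r$, and put $m_q=[u_q]$. Then $0\le u_q\le\la p_q$,
$m_q'=\frac12[u_q^2]$, and
\[u_q-m_qp_q=-\frac12\int_q^rP_{q,q'}f_{q'}\,dq',\qquad
f_{q'}=u_{q'}^2-[u_{q'}^2]p_{q'}.\]
Write $a=s-q$ and $a'=s-q'$. We have $[f_{q'}]=0$ and
$|f_{q'}|\le C\la^2(a')^{-1}\varphi_{Ca'}(\cdot-y)$. It follows that
\[\|P_{q,q'}f_{q'}\|_\infty\le C\la^2(a')^{-1/2}a^{-3/2}.\]
For $a'\ge a/2$ this is the bound on $f_{q'}$ itself. For $a'<a/2$ it follows
from $[f_{q'}]=0$, because $z\mapsto p_{q,q'}(x,z)/\pi_{q'}(z)$ has Lipschitz
constant at most $Ca^{-3/2}$. Integrating in $q'$ gives
$\|u_q-m_qp_q\|_\infty\le C\la^2/a$. Using this twice, we get
$[u_q^2]=m_q^2[p_q^2]+O(m_q\la^2/a)$, that is,
\[-\frac d{dq}\frac1{m_q}=\frac12[p_q^2]+O\Big(\frac{\la^2}a\Big)\frac1{m_q}.\]
We solve this linear equation, noting that $\la^2l\le4l^{-1/3}$:
\[m_{r_0}=\frac{1+O(\la^2l)}{\la^{-1}+\Sigma},\qquad
\Sigma=\frac12\int_{r_0}^r[p_q^2]dq\ge cl.\]
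Hence $v=u^{2/\ka}-u^{1/\ka}\ge0$ satisfies
$[v_{r_0}]\le C(\ka l^{-2}+\ka^{-2})\le Cl^{-4/3}$. By (\ref{ll}),
$v_{r_1}\le P_{r_1,r_0}v_{r_0}$. Also $v_{r_1}\le Cp_{r_1}$. Therefore
\[v_{r_1}(x)\le C\min\big\{\tau^{-1/2}l^{-4/3},\
\varphi_{C\sqrt\tau}(x-y)\big\}.\]
The integral of the right side over $y$ is at most $Cl^{-4/3}\log l$.

For a cluster $\om$ at time $r$, with smoothed density $\rho$, put
$z=\<\om,p_r\>/\ka=\rho(y)/(\ka\pi_s(y))$. Then
\[\rho(y)1_{\{\rho(y)\le2\ka\}}\le C\ka(e^{-z}-e^{-2z}),\qquad
\NN^r_{r_1,x}(e^{-z}-e^{-2z})=v_{r_1}(x).\]
Integrating over $y$ proves (\ref{onecl}).

Finally, $J_0$ is subadditive. So $J_0(X_r)\le\sum_iJ_0(\om_i)$, where the sum
is over the clusters of $X_r$ issued from time $r_1$. Given $X_{r_1}$, this
sum is compound Poisson. Its mean is at most $C|X_{r_1}|l^{-3/5}$ by
(\ref{onecl}). For $n\ge2$ its $n$th cumulant is at most
$C_n|X_{r_1}|\tau^{(n-1)/2}\le C_n'|X_{r_1}|l^{-3n/5}$, since
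$J_0(\om)\le|\om|$. This proves ii). \qed

\section{Singularity for $d\ge2$}

We prove Theorem \ref{main} iii) with a quadratic statistic that measures the
anisotropy of $X_1$ at small scales. Throughout this section $\si_2=I$ and
$d\ge2$, so that
\[A^0=\tfrac12\Delta,\qquad B_k=S_k:\nabla^2+\tfrac12(\Delta V_k)\cdot\nabla.\]
By Proposition \ref{lin} we may work with the $A^h$-superprocess, where either
$h=0$, or $h=h_W$ for a fixed typical $W$. In both cases
$|h(s)|\le Ct^{2/5}$. Constants may now depend on $W$. For $0<v\le3$, put
$\ell(v)=\log(4/v)$ if $d=2$ and $\ell(v)=v^{1-d/2}$ if $d\ge3$.

\begin{lemma}\label{palm}
Suppose $|\Phi(x,y)|\le\varphi_{2v}(x-y)$. For $s\le1$ and integers $n\ge1$,
\[\EE\int X_s(dx)\,|\<X_s,\Phi(x,\cdot)\>|^n\le C_n\ell(v)^n.\]
If $d=2$ and also $|\int\Phi(x,y)dy|\le\sqrt v$, the bound for $n=2$ improves
to $C\ell(v)$.
\end{lemma}
Proof: We use the Palm formula \cite{DP}, which is the Feynman--Kac formula
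for the linearization of (\ref{ll}). After weighting by $X_s(dx)$, the point
$x$ is the endpoint of an $A^h$-diffusion $\xi$ started from $\mu_0$. Given
$\xi$, the measure $X_s$ is the sum of a Poisson process with intensity
$\int\mu_0(dz)\NN^s_{0,z}+\int_0^s\NN^s_{q,\xi_q}dq$.

Put $f=\Phi(x,\cdot)$ and $\alpha(f)=\int_0^s\|P_{q,s}f\|_\infty dq$. The
moments $m_q^n(z)=\NN^s_{q,z}(\<\om,f\>^n)$ satisfy $m_q^1=P_{q,s}f$ and
\[m_q^n=\frac12\sum_{j=1}^{n-1}\binom nj
\int_q^sP_{q,q'}(m_{q'}^jm_{q'}^{n-j})dq',\qquad n\ge2.\]
Hence $|m_q^n|\le C_n\alpha(|f|)^{n-1}P_{q,s}|f|$ and
$m_q^2\le\alpha(f)P_{q,s}|f|$. By (\ref{gauss}), $\alpha(|f|)\le C\ell(v)$ and
$\<\mu_0,P_{0,s}|f|\>\le C$. So the $n$th conditional cumulant of
$\<X_s,|f|\>$ is $O(\ell(v)^n)$, which gives the first claim.

Under the extra hypothesis, the gradient bound in (\ref{gauss}) gives
$\|P_{q,s}f\|_\infty\le C\sqrt v\,(v+s-q)^{-3/2}$, so $\alpha(f)\le C$. Then
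$\<X_s,f\>$ has conditional mean $O(1)$ and conditional variance
$O(\ell(v))$. \qed

Fix $\psi\in C_c^\infty$ and a symmetric matrix $G$ with trace zero. Let $S^G$
be the vector-valued function $(S_k:G)_{k\le d}$. For $0<\tau\le1$ define
\[Y_\tau=\tau^{(d-1)/2}\iint\psi\Big(\frac{x+y}2\Big)\,
G:\nabla^2\varphi_\tau(x-y)\,X_1(dx)X_1(dy),\]
and put $\beta_\tau(t)=\tau^{(d-1)/2}(\tau+2t)^{-d/2}$.

\begin{lemma}\label{stat}
We have
\[Y_\tau=\ze_\tau\cdot\<X_1,\psi S^G\>+N^\tau_1+R_\tau,\qquad
\EE|R_\tau|\le C\tau^{1/4}.\]
Here $\ze_\tau=0$ if $h=0$, and $\ze_\tau=c_d\int_0^\infty\beta_\tau(t)dw_t$
with a constant $c_d>0$ if $h=h_W$. The process $N^\tau$ is a martingale
started from $0$, and $\EE\frac d{ds}\<N^\tau\>_s$ is at most
$C\beta_\tau(t)^2\log(4/\tau)$ if $d=2$, and at most $C\beta_\tau(t)^2$ if
$d\ge3$. For $d\ge3$, the latter bound also holds for the $L^{3/2}$ norm.
\end{lemma}
Proof: Put $v=v(s)=\tau+2t$. For a homogeneous constant coefficient
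differential operator $D$ of even order $j$, let
\[\Phi_s(x,y)=\psi\Big(\frac{x+y}2\Big)D\varphi_v(x-y),\qquad
Z_s(\psi,D)=\<X_s^{\otimes2},\Phi_s\>.\]
Then $|\Phi_s|\le Cv^{-j/2}\varphi_{2v}(x-y)$, so
$\EE|Z_s(\psi,D)|\le Cv^{-j/2}\ell(v)$. The function $D\varphi_v(x-y)$ is
annihilated by $\partial_s+\frac12(\Delta_x+\Delta_y)$. It\^o's formula
therefore gives
\begin{equation}\label{ito}
dZ_s(\psi,D)=\Big(D\varphi_v(0)\<X_s,\psi\>
+2\sum_{k,a,b}h^k(s)Z_s(\psi S_k^{ab},\partial_{ab}D)+E_s\Big)ds+dN_s,
\end{equation}
where $dN_s=2\int\<X_s,\Phi_s(x,\cdot)\>M(ds,dx)$. The error $E_s$ collects
the terms in which at most one further derivative falls on $D\varphi_v$, and
the term containing $S_k(x)+S_k(y)-2S_k(\frac{x+y}2)$. By Lemma \ref{palm},
\[\EE|E_s|\le C\big(v^{-j/2}+|h(s)|v^{-(j+1)/2}\big)\ell(v)
\le Cv^{-j/2-1/10}\ell(v).\]

First let $j=4$. The last two drift terms in (\ref{ito}) are
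$O(v^{-13/5}\ell(v))$ in $L^1$. By Lemma \ref{palm},
$\EE|N_s|\le Cv^{-3/2}\ell(v)$, and $Z_0$ is bounded. In the first drift term,
$D\varphi_v(0)=D\varphi_1(0)v^{-2-d/2}$ and
$\EE|\<X_s-X_1,\psi\>|\le C\sqrt v$. Integrating from $0$ to $s$, we obtain
\begin{equation}\label{lln}
\EE\Big|Z_s(\psi,D)-\frac{D\varphi_1(0)}{d+2}v^{-1-d/2}\<X_1,\psi\>\Big|
\le Cv^{-8/5}\ell(v).
\end{equation}

Now take $D=G:\nabla^2$. As $G$ has trace zero, $D\varphi_v(0)=0$ and
\[\sum_{a,b}S_k^{ab}\partial_{ab}D\varphi_1(0)=2(2\pi)^{-d/2}S_k:G.\]
Insert (\ref{lln}) in (\ref{ito}), integrate over $[0,1]$, multiply by
$\tau^{(d-1)/2}$, and put $N^\tau=\tau^{(d-1)/2}N$. The total error in $L^1$
is at most
\[C\tau^{(d-1)/2}\Big(1+\int_0^1v^{-6/5}\ell(v)ds\Big)\le C\tau^{1/4}.\]
The coefficient of $\<X_1,\psi S^G\>$ is a positive constant times
$\tau^{(d-1)/2}\int_0^1h(s)v^{-1-d/2}ds$. If $h=h_W$, then $h(s)=w_t$ for
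small $t$. So, up to $O(\tau^{1/2})$, this expression equals
\[\tau^{(d-1)/2}\int_0^\infty w_t(\tau+2t)^{-1-d/2}dt
=\frac1d\int_0^\infty\beta_\tau\,dw.\]

The bounds on $\EE\frac d{ds}\<N^\tau\>_s$ follow from Lemma \ref{palm}. For
$d=2$ we use its second part, since $|\int\Phi_s(x,y)dy|\le C$ by integration
by parts. The $L^{3/2}$ bound follows from the case $n=4$ and H\"older's
inequality in the form
$\|\<X_s,g^2\>\|_{L^{3/2}}^2\le\big\||X_s|\big\|_{L^3}\,\EE\<X_s,g^4\>$. \qed

\noindent{\em Proof of Theorem \ref{main} iii)}: A direct computation gives
\[\int_0^\infty\beta_{2^{-i}}\beta_{2^{-j}}\,dt\le C2^{-|i-j|/3}.\]
This has two consequences. First, by scaling, the vectors
$c_d\int\beta_{2^{-i}}dw$ form a stationary Gaussian sequence with covariance
$\varsigma I$, $\varsigma>0$, and geometrically decaying correlations. Second,
by the Kunita--Watanabe inequality, for real numbers $a_i$,
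\begin{equation}\label{schur}
\EE\Big(\sum_{i=1}^na_iN_1^{2^{-i}}\Big)^2\le
\begin{cases}C\sum_iia_i^2,&d=2,\\ C\sum_ia_i^2,&d\ge3.\end{cases}
\end{equation}

Cover $U$ by countably many balls, each with a matrix $G$ such that
$S^G(x)\cdot S^G(y)>0$ for all $x,y$ in the ball. We take $\psi\ge0$ supported
in one of these balls. If one sequence of functions converges in probability
under two laws, then these laws are singular on the set where the two limits
differ. It suffices to cover $\{\om:\om(U)>0\}$, up to a $\bP^0$-null set, by
countably many sets of this kind.

Let $d=2$. Fix $W$, put $z_i=c_2\int\beta_{2^{-i}}dw$, and consider
\[\Theta_n=\frac1{\log n}\sum_{i=1}^n\frac{z_i}i\,Y_{2^{-i}}.\]
By the ergodic theorem and summation by parts,
$(\log n)^{-1}\sum_{i\le n}z_iz_i^T/i\to\varsigma I$ for a.e.\ $W$. By
(\ref{schur}), the martingale part of $\Theta_n$ then has second moment
$O(1/\log n)$. So Lemma \ref{stat} shows that
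$\Theta_n\to\varsigma\<X_1,\psi S^G\>$ in $\bP^{h_W}$-probability, while
$\Theta_n\to0$ in $\bP^0$-probability. The first limit is nonzero when
$\<X_1,\psi\>>0$. Countably many choices of $\psi$ give the claim for $d=2$.

Let $d\ge3$. We need a statistic that does not involve $W$. Take
$\psi,\psi'\ge0$ with disjoint supports in the same ball, and mark the objects
built from $\psi'$ with a prime. Put $\tau_i=2^{-i^2}$ and
\[\Theta_n=\frac1n\sum_{i=1}^nY_{\tau_i}Y'_{\tau_i}.\]
Let $N_i$ be the increment of $N^{\tau_i}$ over
$\{s:2^{-i}\tau_i\le1-s\le2^i\tau_i\}$. These time intervals do not overlap.
By Lemma \ref{stat},
\[Y_{\tau_i}=\ze_{\tau_i}\cdot\<X_1,\psi S^G\>+N_i+\tilde R_i,\qquad
\EE|\tilde R_i|\le C2^{-i/4},\qquad\EE|N_i|^3\le C.\]
By the Borel--Cantelli lemma, the terms of $\Theta_n$ containing $\tilde R_i$
or $\tilde R_i'$ are negligible. By the decay of correlations,
$\frac1n\sum_{i\le n}\ze_{\tau_i}\ze_{\tau_i}^T\to\varsigma I$ for a.e.\ $W$
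when $h=h_W$. As the $N_i$ are orthogonal,
$\frac1n\sum_{i\le n}\ze_{\tau_i}N_i\to0$ in $L^2$, and likewise for $N_i'$.

It remains to treat $\frac1n\sum N_iN_i'$. Let $C_i$ be the covariation of the
two martingales over the $i$th interval. Since the supports of $\psi$ and
$\psi'$ are a positive distance apart, for each $x$ one of $\Phi_s(x,\cdot)$
and $\Phi_s'(x,\cdot)$ is bounded by a constant. Lemma \ref{palm} gives
\[\EE|C_i|\le C\tau_i^{d-1}\int_0^1(\tau_i+2t)^{-d/2}dt\le C\tau_i^{d/2}.\]
The variables $N_iN_i'-C_i$ are martingale differences bounded in $L^{3/2}$,
so their averages tend to $0$. We conclude that
\[\Theta_n\to\varsigma\,\<X_1,\psi S^G\>\cdot\<X_1,\psi'S^G\>\]
in $\bP^{h_W}$-probability for a.e.\ $W$, and hence in probability under
$\EE_W\bP^{h_W}\sim\bQ$. Under $\bP^0$ the limit is $0$. The two limits differ
whenever $\<X_1,\psi\>\<X_1,\psi'\>>0$.

By Lemma \ref{palm} with $n=1$ and $v\to0$, the measure $X_1$ has no atoms. So
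countably many pairs $(\psi,\psi')$ cover $\{\om:\om(U)>0\}$ up to a null set.
Thus $\bQ$ and $\bP$ are singular on this set. A $\bQ$-null set is
$\bQ^W$-null a.s., so the same holds for $\bQ^W$. \qed

\end{document}
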